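\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\eps}{\varepsilon}

\title{Cycles and Flows in Markov Stochastic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of \citet{V}. The theorem links three properties of choices made by Markovian exploration of a menu: reversibility of every rationalizing process, robustness to comparability restrictions, and the absence of certain cycles in the data. Our proof rests on one identity and one explicit chain, and needs neither a theorem of the alternative nor Kolmogorov's criterion. Read literally, the equivalence with robustness can fail when some binary choices are deterministic. We prove a version that holds for all data and coincides with the original when no binary choice is deterministic. We also determine exactly when literal robustness holds. The characterizations of pairwise comparable, Luce and irreducible models follow in a few lines each.
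\end{abstract}

\noindent\textit{Keywords}: stochastic choice, Markov chains, reversibility, circulations.

\section{Introduction}

A shopper in front of a shelf looks back and forth between neighboring products and seldom compares two that stand far apart. Whoever arranges the shelf therefore has a say in which comparisons are made. A retailer may hope to exploit this, while an experimenter may hope that it makes no difference. Both would like to tell from choice data whether the arrangement can matter.

\citet{V} studies this question with the Markov Stochastic Choice (MSC) model, in which attention moves through the menu as a Markov chain. Her Theorem~1 states that three properties of the data are equivalent. First, all rationalizing chains are reversible. Second, blocking comparisons in a rationalizing chain, without changing its communicating classes, never changes the choices. Third, there is no cycle along which the odds of each alternative against the next are higher in the menu than in binary choice.

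The original proof, the only one we know of, has two separate parts. One turns rationalizability into a linear system through three auxiliary lemmas and applies Gordan's theorem in each direction. The other treats robustness through Kolmogorov's criterion, with a separate case for pairs whose removal splits a class.

We replace both parts by one circle of implications. The net flow of probability from $i$ to $j$ factors as $w_{ij}\delta_{ij}$, where $w_{ij}\geq0$ is a symmetric weight and $\delta_{ij}$ is observable. A nonzero stationary flow contains a cycle, so a non-reversible chain reveals a cycle on which $\delta$ is positive. Conversely, on such a cycle the weights $\eps/\delta_{ij}$ produce the constant flow $\eps$, and blocking one link destroys stationarity. This chain does the work of the existence argument and of the case analysis for robustness. The complete proof is in Appendices~\ref{app:aux} and~\ref{app:main}.

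The original statement needs one qualification. The model allows binary choice probabilities of $0$ and $1$, and for such data literal robustness neither implies nor follows from the other two properties (Examples~\ref{ex:triangle} and~\ref{ex:transient}). We prove the three-way equivalence for all data with a slightly adjusted robustness clause, and we show that the adjustment changes nothing when no binary choice is deterministic. The literal clause is characterized separately, again for all data.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:restrictions} presents the main theorem and the results on comparability, and Section~\ref{sec:fixation} turns to irreducible models. Section~\ref{sec:literature} traces the origin of the ideas, and Section~\ref{sec:conclusion} sums up.

\section{Model}\label{sec:model}

The model and its terminology are those of \citet{V}. A menu is a non-empty subset of a finite set $N$ of alternatives.

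\subsection{Stochastic choice functions}

A stochastic choice function $p$ assigns to each menu $L$ a probability distribution $p(\cdot,L)$ on $L$. We fix $p$ and a menu $M$ throughout. For distinct $i,j\in M$, write
\[
p_i=p(i,M),\qquad b_{ij}=p(j,\{i,j\}),\qquad \delta_{ij}=p_ib_{ij}-p_jb_{ji},
\]
and let $\bp=(p_i)_{i\in M}$. Then $b_{ij}+b_{ji}=1$ and $\delta_{ji}=-\delta_{ij}$. We say that \emph{binary choices are positive} if every $b_{ij}$ is positive. This allows some of the $p_i$ to vanish.

\begin{definition}
A \emph{cycle} is a set of pairs $\{(i_1,i_2),(i_2,i_3),\dots,(i_n,i_1)\}$ with $n\geq 2$ and distinct $i_1,\dots,i_n\in M$. It is \emph{positive} if $\delta_{ij}>0$ for each of its pairs $(i,j)$.
\end{definition}

Since $\delta$ is antisymmetric, a positive cycle has $n\geq3$, and a cycle with $\delta<0$ throughout is a positive cycle run backwards. Valkanova's condition $\mathcal C^S=\mathcal C^S_0$, that $\delta$ vanishes on every cycle on which its sign is constant, therefore says that there is no positive cycle.

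\subsection{Choice procedure}

An \emph{MSC model} gives each menu $L$ an initial distribution $\bpi(L)$ and a stochastic matrix $Q(L)=(q_{ij}(L))_{i,j\in L}$. The following are required for all $L$ and all distinct $i,j\in L$.

\begin{assumption}\label{a1}
The diagonal entries of $Q(L)$ are positive.
\end{assumption}
\begin{assumption}\label{a2}
$q_{ij}(\{i,j\})+q_{ji}(\{i,j\})>0$.
\end{assumption}
\begin{assumption}\label{a3}
$q_{ij}(\{i,j\})\,q_{ji}(L)=q_{ji}(\{i,j\})\,q_{ij}(L)$.
\end{assumption}

We omit the argument $L$ when it is $M$. In each period the agent stops with probability $\alpha$ and takes the current alternative. As time pressure vanishes, the choice probabilities become
\begin{equation}\label{eq:limit}
\brho(\bpi,Q)=\lim_{\alpha\downarrow0}\ \alpha\sum_{t\geq0}(1-\alpha)^t\,\bpi Q^t.
\end{equation}
The model \emph{rationalizes} $p$ if $\brho(\bpi(L),Q(L))=p(\cdot,L)$ for every menu $L$.

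A \emph{(communicating) class} is a maximal set of mutually reachable states. It is \emph{closed} if no transition leaves it. We use only the following textbook facts about finite chains \citep{KS,Puterman}, and the main theorem needs only the first two.
\begin{enumerate}
\item[(F1)] The limit \eqref{eq:limit} exists and is stationary for $Q$. It equals $\bpi$ if $\bpi$ is stationary.
\item[(F2)] An irreducible chain has a unique stationary distribution. Hence, if all classes are closed, $\brho(\bpi,Q)$ is the unique stationary distribution that gives each class the same mass as $\bpi$.
\item[(F3)] The support of a stationary distribution is a union of closed classes.
\end{enumerate}

The \emph{net flows} of a stochastic matrix $Q$ on $M$ are $f_{ij}=p_iq_{ij}-p_jq_{ji}$, always computed with the observed $\bp$. The $i$th entry of $\bp-\bp Q$ is $\sum_j f_{ij}$, so $\bp$ is stationary if and only if
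\begin{equation}\label{eq:conservation}
\sum_{j\in M}f_{ij}=0\qquad\text{for all }i\in M.
\end{equation}
A rationalizing model is \emph{reversible on $M$} if it satisfies detailed balance, that is, if $f=0$.

\section{Comparability restrictions}\label{sec:restrictions}

A restriction blocks some comparisons and rescales the others. Let $\odot$ denote the entrywise product.

\begin{definition}\label{def:restriction}
A \emph{comparability restriction} is a symmetric matrix $R$, with off-diagonal entries in $\{0,c\}$ for some $c>0$, such that $R\odot Q$ is stochastic and has the same classes as $Q$. The model is \emph{robust} to $R$ if $\brho(\bpi,R\odot Q)=\brho(\bpi,Q)$.
\end{definition}

The \emph{components} of $Q$ are the connected components of the undirected graph that joins $i$ and $j$ when $q_{ij}+q_{ji}>0$. An \emph{undirected restriction} is defined as above, with components in place of classes. To \emph{delete} the pair $\{i,j\}$ is to take $r_{ij}=r_{ji}=0$, all other off-diagonal entries equal to $1$, and the diagonal that restores the row sums. Such a diagonal exists by Assumption~\ref{a1}.

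\subsection{Reversible MSC models}

Statements (i), (ii) and (iii) below are those of \citet[Theorem~1]{V}.\footnote{Statement (ii) must refer to every rationalizing model, since for $|M|\geq3$ the choice $Q=I$, $\bpi=\bp$ fits any data and is always robust.}

\begin{theorem}\label{thm:main}
Consider the following statements about $p$ and $M$.
\begin{enumerate}
\item[(i)] Every rationalizing model is reversible on $M$.
\item[(ii)] Every rationalizing model is robust to all its comparability restrictions.
\item[(ii$'$)] In every rationalizing model, $\bp$ remains stationary under all undirected restrictions.
\item[(iii)] There is no positive cycle.
\end{enumerate}
Statements (i), (ii$'$) and (iii) are equivalent for every stochastic choice function. If binary choices are positive, all four are equivalent.
\end{theorem}
\begin{proof}
Given in Appendix~\ref{app:main}.
\end{proof}

When (iii) fails, the proof writes down a chain that fits the data and is neither reversible nor stable under deletion of a pair.

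\begin{example}
Example~4 of \citet{V} has $(p_i,p_j,p_k,p_l)=(0.24,0.3,0.22,0.24)$, $b_{ji}=b_{ik}=0.5$ and $b_{kj}=0.6$. On the cycle $\{(j,i),(i,k),(k,j)\}$, the values of $\delta$ are $0.03$, $0.01$ and $0.012$. With $\eps=0.006$, the weights $\eps/\delta$ are $0.2$, $0.6$ and $0.5$. Multiplying them by the binary choice probabilities gives
\[
q_{ij}=q_{ji}=0.1,\qquad q_{ik}=q_{ki}=0.3,\qquad q_{kj}=0.3,\qquad q_{jk}=0.2.
\]
Each link of the cycle carries the net flow $0.006$, so $\bp$ is stationary. It ceases to be stationary when any one link is deleted.
\end{example}

The last sentence of the theorem needs its hypothesis, in both directions. Appendix~\ref{app:examples} verifies the following two examples.

\begin{example}\label{ex:triangle}
Let $M=\{1,2,3\}$, $\bp=(\frac13,\frac13,\frac13)$ and $b_{12}=b_{23}=b_{31}=1$. Then (ii) holds, but (i) and (iii) fail. No link of a one-way triangle can be deleted without splitting its class.
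\end{example}

\begin{example}\label{ex:transient}
Let $M=\{1,2,3,4\}$, $\bp=(\frac12,\frac12,0,0)$ and $b_{12}=\frac12$. In every other pair, let the smaller number be chosen with certainty. Then (i) and (iii) hold, but (ii) fails. A restriction can redirect mass that starts at an alternative which is never chosen.
\end{example}

The examples correspond to two steps of the original proof. One treats a pair whose deletion splits a class as the only link between the two parts. The other takes the long-run mass of each class to be unaffected by a restriction. Both steps are valid when all transitions run in both directions, as they do when binary choices are positive.

\subsection{Pairwise and fully comparable MSC models}

Following \citet{V}, call a pair $\{i,j\}$ \emph{bounded in a cycle}, or simply \emph{bounded}, if $\delta_{ij}=0$ or one of $(i,j)$ and $(j,i)$ lies on a positive cycle. These are exactly the pairs that the agent may have compared. The first half of the next result is her Proposition~3.

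\begin{proposition}\label{prop:maximal}
In every rationalizing model, $q_{ij}+q_{ji}>0$ only for bounded pairs. Some rationalizing model has a matrix $Q^*$ with $q^*_{ij}+q^*_{ji}>0$ for all bounded pairs.
\end{proposition}
\begin{proof}
Given in Appendix~\ref{app:maximal}.
\end{proof}

A model is \emph{pairwise comparable} on $M$ if $q_{ij}+q_{ji}>0$ for all $i\neq j$, and \emph{fully comparable} on $M$ if $q_{ij}>0$ for all $i\neq j$. We call $p$ \emph{positive on $M$} if all $p_i$ and all $b_{ij}$ are positive. Theorems~2 and~3 of \citet{V} now follow.

\begin{corollary}\label{cor:comparable}
(a) Some rationalizing model is pairwise comparable on $M$ if and only if all pairs are bounded. Some rationalizing model is fully comparable on $M$ if and only if, in addition, $p$ is positive on $M$.

(b) The following are equivalent:
\begin{enumerate}
\item[(i)] some rationalizing model is fully comparable and reversible on $M$;
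\item[(ii)] $p$ is positive on $M$ and $\delta=0$;
\item[(iii)] some rationalizing model has $q_{ij}/q_{ji}=u_j/u_i$ for all $i\neq j$, where all $u_i$ are positive.
\end{enumerate}
\end{corollary}
\begin{proof}
Given in Appendix~\ref{app:corollaries}.
\end{proof}

The condition $\delta=0$ is independence of irrelevant alternatives, so part (b) describes the model of \citet{Luce}.

\subsection{Deterministic binary choices}

We can also decide the literal statement (ii) of Theorem~\ref{thm:main} for arbitrary data. Call a transition from $i$ to $j$ \emph{feasible} if $\{i,j\}$ is bounded and $b_{ij}>0$. Feasibility depends only on $p$.

\begin{proposition}\label{prop:literal}
Statement (ii) of Theorem~\ref{thm:main} holds if and only if
\begin{enumerate}
\item[(a)] $b_{ik}>0$ whenever $p_i>0=p_k$, and
\item[(b)] for each pair $(i,j)$ on a positive cycle, every path of feasible transitions from $i$ to $j$ uses the pair $\{i,j\}$.
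\end{enumerate}
\end{proposition}
\begin{proof}
Given in Appendix~\ref{app:literal}.
\end{proof}

\section{Initial fixation}\label{sec:fixation}

Proposition~\ref{prop:maximal} also tells us when the data are consistent with an agent whose starting point is irrelevant.

\begin{corollary}\label{cor:irreducible}
Suppose that binary choices are positive, or that all $p_i$ are positive. The following are equivalent:
\begin{enumerate}
\item[(i)] some rationalizing model has an irreducible $Q$;
\item[(ii)] some rationalizing model has $\brho(\bpi',Q)=\bp$ for every initial distribution $\bpi'$;
\item[(iii)] the bounded pairs form a connected graph on $M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given in Appendix~\ref{app:corollaries}.
\end{proof}

This corresponds to Theorem~4 of \citet{V}. There, (iii) is expressed by a cycle of bounded pairs through all of $M$, which may revisit alternatives as in her Example~4. Some positivity is again necessary, since $M=\{1,2\}$ with $\bp=(1,0)$ satisfies (ii) and (iii) but not (i).

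\section{Related literature}\label{sec:literature}

The characterizations reproved here are due to \citet{V}, and three elements of our proof have counterparts in hers. Equations \eqref{eq:conservation} and \eqref{eq:factor} are her linear system in other variables. Her unknowns are transition probabilities, which leads to division by $b_{ij}$ and to separate cases when it vanishes; symmetric weights avoid both. The observation that a symmetric restriction preserves detailed balance underlies her Proposition~2. She also tests robustness by deleting one pair, but does so in an arbitrary chain, whereas we need it only in a chain supported on one cycle.

Other Markovian models of choice include those of \citet{BGG} and \citet{RU}. Writing a transition probability as a symmetric factor times an acceptance probability goes back to \citet{Metropolis}. \citet{Baldassi} and \citet{CMMR} build choice procedures of this form and relate their reversibility to a product rule for binary choices. Lemma~\ref{lem:weights} shows that every MSC model factors in this way.

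Lemma~\ref{lem:cycle} is the classical fact that a circulation is carried by cycles, proved by the usual cut argument of network flow theory \citep{FF}. Building Markov chains from weighted cycles is also classical \citep{Kalpazidou}. The closest argument we know is that of \citet{MJ}, who follow net flows to show that a stationary measure on a finite state space either is reversible or has a directed cycle of net flows. They take the transition rates as given. Our contribution is to reduce the MSC characterizations, in which the chain is unknown, to these elementary ideas, and to settle the case of deterministic binary choices.

\section{Conclusion}\label{sec:conclusion}

Choice data determine the direction in which net probability can flow between two alternatives, and an MSC model can choose only the amount. A non-reversible explanation of the data therefore exists exactly when these directions form a cycle, and one cycle is enough to construct it. Adding up the constructions over all cycles gives a model that makes every comparison the data allow, from which the remaining characterizations can be read off.

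\appendix

\section{Proofs}

\subsection{Auxiliary results}\label{app:aux}

The \emph{weights} of a model are the numbers $w_{ij}=q_{ij}+q_{ji}$ for distinct $i,j\in M$.

\begin{lemma}\label{lem:weights}
(a) In every rationalizing model,
\begin{equation}\label{eq:factor}
q_{ij}=w_{ij}b_{ij}\qquad\text{and hence}\qquad f_{ij}=w_{ij}\delta_{ij}\qquad(i\neq j).
\end{equation}
(b) Let $w_{ij}=w_{ji}\geq0$ be any numbers with $\sum_{j\neq i}w_{ij}\delta_{ij}=0$ for all $i$, and with $w\neq0$ if $|M|=2$. For small $\eps>0$, some rationalizing model has weights $\eps w$ and $\bpi=\bp$.
\end{lemma}

\begin{proof}
(a) Stationarity on the menu $\{i,j\}$ reads $b_{ji}\,q_{ij}(\{i,j\})=b_{ij}\,q_{ji}(\{i,j\})$. So the vector $(q_{ij}(\{i,j\}),q_{ji}(\{i,j\}))$ is a multiple of $(b_{ij},b_{ji})$, and it is nonzero by Assumption~\ref{a2}. By Assumption~\ref{a3}, $(q_{ij},q_{ji})$ is then a multiple of $(b_{ij},b_{ji})$ too. Adding the two coordinates shows that the factor is $w_{ij}$.

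(b) Put $q_{ij}=\eps w_{ij}b_{ij}$, with $\eps$ small enough to leave a positive diagonal. The net flows $\eps w_{ij}\delta_{ij}$ satisfy \eqref{eq:conservation}. On each menu $L\neq M$, put $q_{ij}(L)=p(j,L)/2$ for $i\neq j$ if $|L|=2$, and $Q(L)=I$ otherwise. Assumptions~\ref{a1}--\ref{a3} hold, and on every menu the observed distribution is stationary. Take it as the initial distribution and apply (F1).
\end{proof}

\begin{lemma}\label{lem:cycle}
In a rationalizing model, every pair $(i,j)$ with $f_{ij}>0$ lies on a cycle along which $f>0$. This cycle is positive.
\end{lemma}

\begin{proof}
Let $A$ consist of $j$ and all alternatives reachable from $j$ along pairs with $f>0$. Sum \eqref{eq:conservation} over $A$. The flows within $A$ cancel, leaving $\sum_{k\in A,\,l\notin A}f_{kl}=0$. By the definition of $A$ no term is positive, so all terms vanish. Since $f_{ji}<0$, it follows that $i\in A$. A shortest path from $j$ to $i$ along pairs with $f>0$ completes the cycle, which is positive by \eqref{eq:factor}.
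\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\textbf{(iii) $\Rightarrow$ (i).} A rationalizing model that is not reversible has some $f_{ij}>0$, and Lemma~\ref{lem:cycle} gives a positive cycle.

\medskip\noindent
\textbf{(i) $\Rightarrow$ (ii$'$).} As $R$ is symmetric, the net flows of $R\odot Q$ are $r_{ij}f_{ij}=0$. They satisfy \eqref{eq:conservation}.

\medskip\noindent
\textbf{(ii$'$) $\Rightarrow$ (iii).} Suppose that $C$ is a positive cycle. Define
\begin{equation}\label{eq:cycle}
w^C_{ij}=w^C_{ji}=1/\delta_{ij}\quad\text{for }(i,j)\in C,\qquad w^C=0\quad\text{on all other pairs}.
\end{equation}
Under the weights $\eps w^C$, each alternative on $C$ receives net flow $\eps$ from its predecessor and sends $\eps$ to its successor, and there are no other flows. By Lemma~\ref{lem:weights}(b), these are the weights of a rationalizing model for small $\eps>0$. Delete one pair $(i,j)$ of $C$. The rest of $C$ still joins $i$ and $j$, so this is an undirected restriction. But $j$ now sends $\eps$ and receives nothing, so $\bp$ is no longer stationary.

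\medskip\noindent
\textbf{(ii) $\Leftrightarrow$ (ii$'$) when binary choices are positive.} By \eqref{eq:factor} and the symmetry of $R$, all transitions of $Q$ and of $R\odot Q$ run in both directions. The classes of each chain are therefore its components, and they are closed. In particular, the two kinds of restriction coincide. By (F2), $\bp=\brho(\bpi,Q)$ gives each class the same mass as $\bpi$. By (F2) again, $\bp=\brho(\bpi,R\odot Q)$ if and only if $\bp$ is stationary for $R\odot Q$. \qed

\subsection{Proof of Proposition~\ref{prop:maximal}}\label{app:maximal}

Suppose that $w_{ij}>0$ and $\delta_{ij}\neq0$, say $\delta_{ij}>0$. Then $f_{ij}>0$, and the pair is bounded by Lemma~\ref{lem:cycle}. For the second claim, add the weights \eqref{eq:cycle} over all positive cycles, and give weight $1$ to each pair with $\delta_{ij}=0$. The result is positive on all bounded pairs. It satisfies the linear equations of Lemma~\ref{lem:weights}(b) because each summand does, and it is nonzero when $|M|=2$ because then $\delta=0$. The lemma provides $Q^*$. \qed

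\subsection{Proofs of Corollaries~\ref{cor:comparable} and~\ref{cor:irreducible}}\label{app:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:comparable}]
(a) The first claim is immediate from Proposition~\ref{prop:maximal}. By \eqref{eq:factor}, a rationalizing model is fully comparable exactly when it is pairwise comparable and all $b_{ij}$ are positive. In that case it is irreducible, and all $p_i$ are positive by (F3).

(b) Under (i), positivity follows from (a), and $w_{ij}\delta_{ij}=0$ with $w_{ij}>0$ gives (ii). Under (ii), all pairs are bounded and $q^*_{ij}/q^*_{ji}=b_{ij}/b_{ji}=p_j/p_i$, which gives (iii). Under (iii), all $q_{ij}$ are positive and $u_iq_{ij}=u_jq_{ji}$. Normalized to sum to one, $u$ is thus stationary, so it equals $\bp$ by (F2). This gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
All classes of a rationalizing chain are closed, by \eqref{eq:factor} under the first hypothesis and by (F3) under the second. They are therefore its components. By (F2), the limit is independent of the initial distribution exactly when there is one class. By Proposition~\ref{prop:maximal}, some rationalizing chain has one component exactly when (iii) holds.
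\end{proof}

\subsection{Proof of Proposition~\ref{prop:literal}}\label{app:literal}

By Proposition~\ref{prop:maximal} and \eqref{eq:factor}, a rationalizing chain moves between distinct alternatives only by feasible transitions, and $Q^*$ makes all of them with positive probability.

\medskip\noindent
\textbf{Necessity of (a).} Suppose that $p_i>0=p_k$ and $b_{ik}=0$. Then $\delta_{ik}=0$, so Lemma~\ref{lem:weights}(b) gives a rationalizing chain whose only move is from $k$ to $i$. Shift the initial mass of $i$ to $k$. The limit is still $\bp$. All classes are singletons, so deleting $\{i,k\}$ is a comparability restriction. After the deletion, $k$ is chosen with probability $p_i>0$, and robustness fails.

\medskip\noindent
\textbf{Necessity of (b).} Suppose that $(i,j)$ lies on a positive cycle and that a path of feasible transitions from $i$ to $j$ avoids $\{i,j\}$. The rest of the cycle leads from $j$ to $i$ by feasible transitions, since $\delta_{kl}>0$ implies $b_{kl}>0$. Deleting $\{i,j\}$ from $Q^*$ therefore preserves the classes. It removes exactly one nonzero term from equation \eqref{eq:conservation} at $i$, so $\bp$ is no longer stationary. Robustness fails by (F1).

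\medskip\noindent
\textbf{Sufficiency.} Take a rationalizing model and a comparability restriction $R$. If $f_{ij}>0$, Lemma~\ref{lem:cycle} shows that $(i,j)$ lies on a positive cycle and that $i$ and $j$ communicate under $Q$. They then communicate under $R\odot Q$, so (b) forces $r_{ij}=c$. Hence the net flows of $R\odot Q$ are $cf$, and $\bp$ remains stationary.

Let $S$ be the support of $\bp$. For $i\in S$ and $k\notin S$, (F3) gives $q_{ik}=0$, and then (a) and \eqref{eq:factor} give $w_{ik}=0$. So neither chain enters or leaves $S$, and by \eqref{eq:limit} $\bpi$ is concentrated on $S$, as $\bp$ is. On $S$ the two chains have the same classes, all closed by (F3). Applying (F2) to each chain gives $\brho(\bpi,R\odot Q)=\bp$. \qed

\section{Examples}\label{app:examples}

\subsection{Details on Example~\ref{ex:triangle}}

Here $\delta_{12}=\delta_{23}=\delta_{31}=\frac13$, so (iii) and (i) fail. By \eqref{eq:factor} and \eqref{eq:conservation}, every rationalizing chain has $q_{12}=q_{23}=q_{31}=t$ for some $t\geq0$, and its other off-diagonal entries vanish. If $t=0$, no restriction changes the chain. If $t>0$, blocking any pair destroys irreducibility, so a comparability restriction can only replace $t$ by $ct$. The resulting chain is irreducible and has the uniform stationary distribution. Thus (ii) holds.

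\subsection{Details on Example~\ref{ex:transient}}

Here $\delta=0$, so (iii) and (i) hold. Let the agent start at $4$, and let
\[
q_{41}=q_{42}=q_{43}=q_{31}=q_{32}=\tfrac14,
\]
with all other off-diagonal entries zero. This chain has the form \eqref{eq:factor}, and by symmetry it ends at $1$ or $2$ with equal probability. Completed on the other menus as in Lemma~\ref{lem:weights}(b), it rationalizes the data. Deleting $\{1,4\}$ preserves the classes, and even the set of alternatives reachable from each state. The agent now leaves $4$ for $2$ or $3$ with equal probability, so the choice probabilities become $(\frac14,\frac34,0,0)$. Thus (ii) fails.

\end{document}
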